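\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,bm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\n}{{\bm n}}
\newcommand{\w}{{\bm w}}
\newcommand{\x}{{\bm x}}
\newcommand{\y}{{\bm y}}
\newcommand{\m}{{\bm m}}
\newcommand{\e}{{\bm e}}
\newcommand{\ba}{{\bm a}}
\newcommand{\B}{{\bm B}}
\newcommand{\s}{{\bm\sigma}}
\newcommand{\bxi}{{\bm\xi}}
\newcommand{\ns}{\nabla_{\!\sigma}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\allowdisplaybreaks
\begin{document}
\title[Minimality of the radial hedgehog]{Minimality of the radial hedgehog\\ for arbitrary splay and twist constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
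\begin{abstract}
It has been asked since 1987 when the hedgehog $\x/|\x|$ minimizes the Oseen--Frank energy in the ball if the splay constant $k_1$ exceeds the twist constant $k_2$. The sufficient conditions in the literature all require $k_1\le\frac98k_2$. We prove that for \emph{every} $k_1>k_2>0$ the hedgehog is the unique minimizer as soon as the bend constant satisfies
\[k_2^2\,k_3\ge C\,k_1^2\,(k_1-k_2),\]
where $C$ is universal, and that the threshold for $k_3$ does grow like a negative power of $k_2$. The main estimate is an uncertainty principle inequality for the bend of a unit vector field. By poloidal-toroidal decomposition we also show that the threshold either equals the value given by toroidal perturbations, or is attained by an entire minimizer which is not a hedgehog.
\end{abstract}
\subjclass[2020]{49K20 (Primary); 26D10, 35A23, 76A15 (Secondary)}
\keywords{Oseen--Frank energy, Hedgehog, Uncertainty principle inequality, Poloidal, Toroidal, Spherical harmonics, Best constant}
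\maketitle

\section{Introduction}
The radial hedgehog is the simplest point defect of a nematic liquid crystal. We ask how its minimality depends on the elastic constants, and we treat this question as a best constant problem for vector fields under the constraint of unit length.

\subsection{Basic notations}
Vectors are written in bold. For $\x,\ba\in\R^3$ we put
\[r_\ba=|\x-\ba|,\qquad\s_\ba=(\x-\ba)/r_\ba,\qquad r=r_{\bm0},\qquad\s=\s_{\bm0},\]
and we call the fields $\s_\ba$ \emph{hedgehogs}. The unit ball is $\mathbb B$, the norm of $L^2(\R^3)$ is $\|\cdot\|$, and $\dot H^1$ is the completion of $C_c^\infty(\R^3)^3$ in the norm $\|\nabla\,\cdot\|$. The letters $c,C$ stand for positive universal constants unless otherwise stated.

The \emph{splay}, \emph{twist} and \emph{bend} of a unit vector field $\n$ are
\[S=\dv\n,\qquad T=\n\cdot\curl\n,\qquad\B=(\n\cdot\nabla)\n=-\n\times\curl\n.\]
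We work in the class $\A=\{\n:\R^3\to\Sp\ ;\ \n-\s\in\dot H^1\}$, where we measure the distance to the hedgehogs by
\[D_\ba=\int_{\R^3}|\nabla(\n-\s_\ba)|^2dx,\qquad H_\ba=\int_{\R^3}\frac{|\n-\s_\ba|^2}{r_\ba^2}\,dx,\]
and by $D[\n]=\inf_\ba D_\ba$ and $H[\n]=\inf_\ba H_\ba$. Hardy's inequality reads $H_\ba\le4D_\ba$.

\subsection{Motivation and related known results}
Given $k_1,k_2,k_3>0$, consider the Oseen--Frank energy
\begin{equation}\label{E}
E[\n]=\int_{\mathbb B}\big(k_1S^2+k_2T^2+k_3|\B|^2\big)dx
\end{equation}
on the maps $\n\in H^1(\mathbb B;\Sp)$ with $\n=\s$ on $\partial\mathbb B$. (The saddle-splay term is constant on this class.) The hedgehog $\s$ is a critical point for all values of the constants.

Brezis--Coron--Lieb \cite{BCL} proved that $\s$ is the minimizer when $k_1=k_2=k_3$. Lin \cite{Lin} found a second proof, which extends to all $k_1\le k_2$; see H\'elein \cite{Helein} and Ou \cite{Ou}. On the other hand, H\'elein showed that $\s$ is not a minimizer unless
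\begin{equation}\label{Hel}
k_3\ge8(k_1-k_2),
\end{equation}
and \eqref{Hel} is the exact condition for linear stability by Cohen--Taylor \cite{CT} and Kinderlehrer--Ou \cite{KO}. This left the following question.

\medskip
\noindent{\bf Open Problem} (cf.\ \cite{AG}, \cite[Section 6.1.1]{Ball}, \cite{BL}). {\it Let $k_1>k_2$. For which values of $k_3$, if any, does $\s$ minimize \eqref{E}?}
\medskip

The closest result to ours is the recent one of Bousquet--Lamy \cite{BL}. They proved that $\s$ is the unique minimizer if
\begin{equation}\label{BL}
k_1\le k_2+\delta\min\{k_2,k_3\}
\end{equation}
for a certain $\delta\in(0,\frac18]$, and that $\delta=\frac18$ is allowed among maps which are continuous away from the origin. Both statements force $k_1\le\frac98k_2$, however large $k_3$ may be.

Our far-field analysis draws on Hamamoto's solution \cite{Ham} of Maz'ya's problem on the uncertainty principle for solenoidal fields. There the constraint is resolved by the poloidal-toroidal (PT) decomposition of Backus \cite{Backus} and Weck \cite{Weck}. Spherical harmonics then lead to one-dimensional problems, which are solved by completing a square, after a product of integrals has been traded for a sum. The scheme suits \eqref{E}: near the hedgehog, splay sees only the poloidal part, twist sees only the toroidal part, and bend is a radial derivative. Our main estimate is also an inequality of product type.

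\subsection{Main result}
Put $\kappa=k_2/k_1$ and $K=k_3/k_1$, and define on $\A$
\begin{equation}\label{F}
F_{\kappa,K}[\n]=\int_{\R^3}\Big(\big(S-\tfrac2r\big)^2+\kappa T^2+K|\B|^2-\frac{2|\n-\s|^2}{r^2}\Big)dx.
\end{equation}
This equals $(E[\n]-E[\s])/k_1$ whenever $\n=\s$ outside $\mathbb B$. The best constant to be studied is
\[\Lambda(\kappa)=\inf\{K\ge0\ ;\ F_{\kappa,K}\ge0\text{ on }\A\}.\]

\begin{theorem}\label{main}
The function $\Lambda$ is finite, convex and nonincreasing on $(0,\infty)$, and it vanishes on $[1,\infty)$. Moreover:
\begin{enumerate}
\item[\rm(i)] The hedgehog minimizes \eqref{E} if and only if $K\ge\Lambda(\kappa)$. If $K>\Lambda(\kappa)$, it is the unique minimizer, and $F_{\kappa,K}[\n]\ge c(\kappa,K)D[\n]$ on $\A$ with $c(\kappa,K)>0$.
\item[\rm(ii)] For all $0<\kappa<1$,
\[\max\{8,\ c\,\kappa^{-1/2}\}\le\frac{\Lambda(\kappa)}{1-\kappa}\le C\kappa^{-2}.\]
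\item[\rm(iii)] If $0<\kappa<1$ and $\Lambda(\kappa)>8(1-\kappa)$, which is the case for all small $\kappa$, then $\Lambda(\kappa)$ is attained: some $\n\in\A$ other than the hedgehogs satisfies $F_{\kappa,\Lambda(\kappa)}[\n]=0$.
\end{enumerate}
\end{theorem}

The upper bound in (ii) comes from the following inequality.

\begin{theorem}\label{UP}
Every $\n\in\A$ satisfies
\[D[\n]^2\int_{\R^3}|(\n\cdot\nabla)\n|^2dx\ge c\,H[\n]^3.\]
In particular, the only fields in $\A$ without bend are the hedgehogs.
\end{theorem}

\noindent{\it Remark.} Theorem \ref{main} gives minimality for every ratio $k_1/k_2$. It also contains a condition of the form \eqref{BL}, with some $\delta>0$, as the case $\kappa\approx1$. We do not obtain a formula for $\Lambda$. The exponents $\frac12$ and $2$ in (ii) do not match, and we have not evaluated $c$ and $C$.

\subsection{Overview of this paper}
The proof is arranged as follows.
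\begin{itemize}
\item Section \ref{sec:pre}. Invariance of $F_{\kappa,K}$, and passage from $\mathbb B$ to $\R^3$.
\item Section \ref{sec:PT}. PT decomposition far from the defect, and attainability.
\item Section \ref{sec:UP}. Proof of Theorem \ref{UP}.
\item Section \ref{sec:sheet}. Test fields for small $\kappa$.
\item Section \ref{sec:concl}. Conclusion.
\end{itemize}

Section \ref{sec:PT} carries out the scheme of \cite{Ham}. The lowest toroidal mode gives the value $8(1-\kappa)$, as in the second variation analysis \cite{Helein,CT,KO}. Here we need it as an estimate for perturbations of arbitrary size. Compactness is then recovered above this value, in the manner of Brezis--Nirenberg \cite{BN}.

The hardest part is the core of the defect, where linearization is useless and there may be many singular points. In Section \ref{sec:UP} we show that if the bend is small, then the normal component of $\n$ has almost constant sign on most planes. The exact form of this property is the kinetic formulation of Jabin--Otto--Perthame \cite{JOP}, and Bochard--Ignat \cite{BI} showed that in space it singles out vortex fields. Their fields are gradients. Ours have twist of arbitrary size, and we derive the property quantitatively from the bend.

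\section{Preliminary: the energy excess on the whole space}\label{sec:pre}
\subsection{A second expression of $F_{\kappa,K}$}
Take an orthonormal frame whose third vector is $\n(\x)$. In this frame the third row of $\nabla\n(\x)$ vanishes and its third column is $\B$. The remaining $2\times2$ block has trace $S$, and its skew part has squared norm $T^2/2$. If $\Sigma$ denotes the trace-free symmetric part of this block, then
\begin{equation}\label{split}
|\nabla\n|^2=\tfrac12S^2+\tfrac12T^2+|\Sigma|^2+|\B|^2.
\end{equation}

We have $\s_\ba-\s_{\ba'}\in\dot H^1$, so $\A$ is invariant under translations. By scaling, $\|\nabla(\s_\ba-\s_{\ba'})\|^2$ and $\|(\s_\ba-\s_{\ba'})/r_\ba\|^2$ are fixed multiples of $|\ba-\ba'|$. Hence the infimum $D[\n]$ is attained, and
\begin{equation}\label{shift}
D_{\ba'}\le2D_\ba+C|\ba-\ba'|,\qquad H_{\ba'}\le8H_\ba+C|\ba-\ba'|.
\end{equation}
For the second bound, note that $r_\ba\le2r_{\ba'}$ outside the ball $\{r_{\ba'}\le|\ba-\ba'|\}$, and use $|\n-\s_\ba|\le2$ inside it.

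The next identity is the whole-space form of the one behind \cite{Lin,Ou}.

\begin{lemma}\label{lem:id}
For $\n\in\A$ and $\ba\in\R^3$, the field $\w=\n-\s_\ba$ satisfies
\[D_\ba=\|\dv\w\|^2+\|T\|^2+\|\B\|^2,\qquad\|\dv\w\|^2-2H_\ba=2\|\Sigma\|^2-\|T\|^2.\]
\end{lemma}
\begin{proof}
We may take $\ba=\bm0$. The first formula follows from $\|\nabla\w\|^2=\|\dv\w\|^2+\|\curl\w\|^2$ and $\curl\w=\curl\n$. The constraint $|\n|=1$ means
\begin{equation}\label{constraint}
\s\cdot\w=-\tfrac12|\w|^2.
\end{equation}
Since $\nabla\s=(I-\s\otimes\s)/r$, it follows that
\[2|\nabla\n|^2-S^2=2|\nabla\w|^2-(\dv\w)^2+\tfrac2r\,\partial_r|\w|^2.\]
The last term has integral $-2H_{\bm0}$, and the left side is $T^2+2|\Sigma|^2+2|\B|^2$ by \eqref{split}. Integrating and using the first formula, we get the second.
\end{proof}

Consequently, for every $\ba$,
\begin{equation}\label{F2}
\begin{aligned}
F_{\kappa,K}[\n]&=\|\dv(\n-\s_\ba)\|^2+\kappa\|T\|^2+K\|\B\|^2-2H_\ba\\
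&=2\|\Sigma\|^2+(\kappa-1)\|T\|^2+K\|\B\|^2.
\end{aligned}
\end{equation}
Thus $F_{\kappa,K}$ is invariant under translations, and $\Lambda(\kappa)=0$ for $\kappa\ge1$. Moreover $D_\ba=2H_\ba+F_{1,1}[\n]$, so the same point minimizes $D_\ba$ and $H_\ba$. We call such a point a \emph{center} of $\n$. The dilation $\n(\x)\mapsto\n(\x/\lambda)$ multiplies each of $F_{\kappa,K}$, $D$, $H$ and $\|\B\|^2$ by $\lambda$. All four are continuous for the $\dot H^1$ distance on $\A$.

\subsection{Reduction to regular fields}
We call $\n\in\A$ \emph{regular} if it is smooth off a finite set and equals $\s$ outside some ball. The following lemma is a variant of the density theorem of Bethuel--Zheng \cite{BZ}. Its proof uses the projection method of Hardt--Kinderlehrer--Lin \cite{HKL}.

\begin{lemma}\label{lem:dense}
Regular fields are dense in $\A$. The hedgehog minimizes \eqref{E} if and only if $F_{\kappa,K}\ge0$ on $\A$.
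\end{lemma}
\begin{proof}
Let $\w=\n-\s$, and take $\w_j\in C_c^\infty(\R^3\setminus\{\bm0\})^3$ converging to $\w$ in $\dot H^1$ and almost everywhere. Put ${\bm u}_j=\s+\w_j$. For $|\e|<\frac12$, let $\pi_\e(\y)$ be the point where the ray from $\e$ through $\y$ meets $\Sp$. Then $\pi_\e$ is the identity on $\Sp$, its derivative is bounded by $C/|\y-\e|$, and its second derivatives are bounded on $\{|\y|\ge\frac34\}$. Therefore
\[|\nabla(\pi_\e({\bm u}_j)-\n)|\le C\big(1+|{\bm u}_j-\e|^{-1}\big)G_j,\]
where $G_j=|\nabla(\w_j-\w)|+\min\{1,|\w_j-\w|\}|\nabla\n|$. Since $|\nabla\n|\le|\nabla\w|+\sqrt2/r$, dominated convergence and Hardy's inequality give $\|G_j\|\to0$.

The integral of $(1+|{\bm u}_j-\e|^{-1})^2$ over $|\e|<\frac12$ is bounded. By Fubini's and Sard's theorems, some regular value $\e_j$ of ${\bm u}_j$ thus satisfies $\|\nabla(\pi_{\e_j}({\bm u}_j)-\n)\|\le C\|G_j\|$. The fields $\pi_{\e_j}({\bm u}_j)$ are regular, which proves density.

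If $\n=\s$ outside $\mathbb B$, then \eqref{constraint} gives $\int\frac4r\dv\w\,dx=4\int r^{-2}\s\cdot\w\,dx=-2H_{\bm0}$. Hence $E[\n]-E[\s]=k_1F_{\kappa,K}[\n]$. The second claim follows by dilation and density.
\end{proof}

\section{The far field: poloidal-toroidal decomposition}\label{sec:PT}
In this section $0<\kappa<1$ and $\w=\n-\s$.

\subsection{Spherical harmonics decomposition}
Write $\w=\s w_R+\w_S$ with $\s\cdot\w_S=0$, and let $\ns$ be the gradient on $\Sp$. Choose an orthonormal basis $\{Y_i\}$ of the nonconstant spherical harmonics. Let $\nu_i\ge1$ be the degree of $Y_i$ and put $\alpha_i=\nu_i(\nu_i+1)\ge2$. On each sphere we have the orthonormal expansion
\begin{equation}\label{PT}
\w_S=\sum_i\Big(f_i(r)\frac{\ns Y_i}{\sqrt{\alpha_i}}+g_i(r)\frac{\s\times\ns Y_i}{\sqrt{\alpha_i}}\Big).
\end{equation}
The terms with $g_i$ form the toroidal part of $\w$. The rest of $\w$ is pre-poloidal in the terminology of \cite{Ham}. By \eqref{constraint}, the polar expressions of divergence and curl become
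\begin{equation}\label{polar}
\begin{aligned}
r\dv\w&=-\textstyle\sum_i\sqrt{\alpha_i}f_iY_i+e_1,&\quad e_1&=-r\,\w\cdot\partial_r\w-|\w|^2,\\
rT&=-\textstyle\sum_i\sqrt{\alpha_i}g_iY_i+e_2,&e_2&=r\,\w\cdot\curl\w,\\
r\B&=\partial_r(r\w_S)+\e_3,&\e_3&=-\ns w_R-r\,\w\times\curl\w.
\end{aligned}
\end{equation}
Each remainder is bounded by $C|\w|(|\w|+r|\nabla\w|)$. The one-dimensional problem is solved by the identity
\begin{equation}\label{square}
\int_\rho^R\big((rf)'\big)^2dr=\int_\rho^R\Big((rf)'-\frac f2\Big)^2dr+\frac14\int_\rho^Rf^2dr+\frac12\big[rf^2\big]_\rho^R.
\end{equation}

Take first the toroidal field ${\bm u}=g(r)(-\sigma_2,\sigma_1,0)$ with $g\in C_c^\infty(0,\infty)$, and let $\n=(\s+t{\bm u})/|\s+t{\bm u}|$. Then \eqref{polar} gives
\[F_{\kappa,K}[\n]=\frac{8\pi}3t^2\int_0^\infty\Big(K\big((rg)'\big)^2-2(1-\kappa)g^2\Big)dr+O(t^3).\]
The Hardy constant $\frac14$ in \eqref{square} is sharp, so we recover H\'elein's bound
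\begin{equation}\label{low8}
\Lambda(\kappa)\ge8(1-\kappa).
\end{equation}

\subsection{The exterior estimate}
For $\n\in\A$ we put
\[\varepsilon(r)^2=\int_{\Sp}|\w(r\s)|^2d\sigma,\qquad\Theta(r)^2=\varepsilon(r)^2+r^2\int_{\Sp}|\nabla\w(r\s)|^2d\sigma.\]
Integrating $\partial_r\w$ from infinity and using the Cauchy--Schwarz inequality, we find
\begin{equation}\label{decay}
r\,\varepsilon(r)^2\le\int_{|\x|>r}|\nabla\w|^2dx.
\end{equation}
Let $\mathfrak f$ denote the integrand of \eqref{F}.

\begin{lemma}\label{lem:ext}
Let $\gamma=\frac K4-2(1-\kappa)>0$ and let $\n\in\A$ satisfy $D_{\bm0}\le1$. For all $\rho>0$ and $L\in\mathbb N$,
\[\int_{r>\rho}\mathfrak f\,dx\ge\gamma\int_{r>\rho}\frac{|\w|^2}{r^2}dx-\frac K2\rho\,\varepsilon(\rho)^2-\frac{C'}{L^2}-C_L\sup_{r\ge\rho}\varepsilon(r).\]
Here $C'$ depends only on $K$, and $C_L$ only on $K$ and $L$.
\end{lemma}
\begin{proof}
Note that $\int_0^\infty\Theta^2dr=H_{\bm0}+D_{\bm0}\le5$. Let $\sum'$ be the sum over $\nu_i\le L$. The remainders in \eqref{polar} have $L^1(\Sp)$ norm at most $C\varepsilon\Theta$, so their coefficients of degree at most $L$ are bounded by $C_L\varepsilon\Theta$. Also $f_i$, $g_i$, $(rf_i)'$ and $(rg_i)'$ are bounded by $C\Theta$. Bessel's inequality thus gives, for almost every $r$,
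\begin{multline*}
r^2\int_{\Sp}\big((\dv\w)^2+\kappa T^2+K|\B|^2\big)d\sigma\\
\ge{\sum}'\Big(\alpha_if_i^2+\kappa\alpha_ig_i^2+K\big((rf_i)'\big)^2+K\big((rg_i)'\big)^2\Big)-C_L\varepsilon\Theta^2.
\end{multline*}
Integrate over $r>\rho$ and apply \eqref{square}. Since $\alpha_i\ge2$, $\kappa<1$ and $2\kappa+\frac K4=\gamma+2$, the sum contributes at least
\[(\gamma+2)\int_\rho^\infty{\sum}'(f_i^2+g_i^2)\,dr-\frac K2\rho\,\varepsilon(\rho)^2.\]

It remains to compare $\sum'(f_i^2+g_i^2)$ with $\varepsilon^2$. We have $\sum_i\alpha_i(f_i^2+g_i^2)\le C\Theta^2$, so the modes with $\nu_i>L$ contribute at most $C\Theta^2/L^2$. By \eqref{constraint}, $|\w|\le2$ and Sobolev's inequality on $\Sp$,
\[\int_{\Sp}w_R^2\,d\sigma\le\frac12\int_{\Sp}|\w|^3d\sigma\le C\varepsilon\Theta^2.\]
Hence $\sum'(f_i^2+g_i^2)\ge\varepsilon^2-C(L^{-2}+\varepsilon)\Theta^2$, and the lemma follows.
\end{proof}

\subsection{Attainability}
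\begin{prop}\label{prop:att}
Suppose that $8(1-\kappa)<\Lambda(\kappa)<\infty$. Then $F_{\kappa,\Lambda(\kappa)}[\n]=0$ for some $\n\in\A$ which is not a hedgehog.
\end{prop}
\begin{proof}
Put $K=\Lambda(\kappa)$ and $F=F_{\kappa,K}$, so that $F\ge0$ on $\A$. Choose $K_j\uparrow K$ and $\n_j$ with $F_{\kappa,K_j}[\n_j]<0$. After a translation and a dilation, $\n_j$ has center $\bm0$ and $D[\n_j]=1$. Then $F[\n_j]\le K-K_j\to0$.

Along a subsequence, $\w_j\to\w$ weakly in $\dot H^1$ and almost everywhere, and $\n=\s+\w\in\A$. The twists and bends converge weakly in $L^2$. By compactness of traces, $\varepsilon_j\to\varepsilon$ locally uniformly on $(0,\infty)$. By dominated convergence, $\int_{r<\rho}|\w_j|^2r^{-2}dx$ converges for each $\rho$. Therefore Lemma \ref{lem:ext} and \eqref{decay} yield
\[0=\lim_jF[\n_j]\ge\int_{r<\rho}\mathfrak f\,dx-\frac K2\rho\,\varepsilon(\rho)^2-\frac{C'}{L^2}-\frac{C_L}{\sqrt\rho},\]
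where $\mathfrak f$ and $\varepsilon$ belong to $\n$. Let $\rho\to\infty$ and then $L\to\infty$. By \eqref{decay} we get $F[\n]\le0$, so $F[\n]=0$.

Suppose that $\n$ is a hedgehog. Since $\bm0$ is a center of $\n_j$,
\[1\le\|\nabla(\w_j-\w)\|^2\to1-\|\nabla\w\|^2,\]
and so $\w=\bm0$. Then $\sup_{r\ge1}\varepsilon_j\to0$ by \eqref{decay}, and $\int_{\mathbb B}|\w_j|^2r^{-2}dx\to0$. Lemma \ref{lem:ext} with $\rho=1$ and arbitrary $L$ now shows that $H[\n_j]\to0$. But Lemma \ref{lem:id} gives $F[\n_j]\ge\min\{\kappa,K\}-2H[\n_j]$, a contradiction.
\end{proof}

\section{The uncertainty principle inequality for the bend}\label{sec:UP}
We describe oriented planes as $\Pi=\{\x\cdot\bxi=\tau\}$ with $(\bxi,\tau)\in\Sp\times\R$, and give them the measure $d\Pi=d\xi\,d\tau$. Let $\chi(\x,\bxi)$ be the indicator function of $\{\n(\x)\cdot\bxi>0\}$, and let $\chi_\ba$ be the corresponding function for $\s_\ba$. The Poisson kernel
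\[P_\ba(\x,\bxi)=\frac{|\s_\ba\cdot\bxi|}{2\pi r_\ba^2}\]
has integral $1$ over each plane with normal $\bxi$ that misses $\ba$. If $\alpha\in[0,\pi]$ is the angle between $\n$ and $\s_\ba$, then
\begin{equation}\label{lune}
\int_{\Sp}|\chi-\chi_\ba|\,d\xi=4\alpha,\qquad\int_{\Sp}|\chi-\chi_\ba|\,|\s_\ba\cdot\bxi|\,d\xi=\pi(1-\cos\alpha).
\end{equation}
For a measurable function $N:\Sp\times\R\to\{0,1\}$, which we evaluate at $(\bxi,\x\cdot\bxi)$, we set
\[\E_\ba=\int_{\R^3}\int_{\Sp}|\chi-N|\,P_\ba\,d\xi\,dx.\]
This measures how far $\chi$ is from being constant on planes, as seen from $\ba$.

\subsection{Evaluation of $\E_\ba$}
\begin{lemma}\label{lem:plane}
Let $\n$ be regular. There is a function $N$ such that
\[\E_\ba\le C\big(\ell\,\|\B\|+\ell^{-1}H_\ba^{1/2}\big)D_\ba^{1/2}\qquad\text{for all }\ba\in\R^3,\ \ell\ge6.\]
\end{lemma}
\begin{proof}
In this proof we write $r=r_\ba$ and $\w=\n-\s_\ba$.

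{\it Step 1. The nodal curves.} Off the singular points of $\n$, the set $\{(\x,\bxi)\ ;\ \n(\x)\cdot\bxi=0\}$ is a smooth circle bundle. Apply Sard's theorem to its projection $(\x,\bxi)\mapsto(\bxi,\x\cdot\bxi)$. We see that for almost every plane, $0$ is a regular value of $u=\n\cdot\bxi$ on $\Pi$. Since $u=\tau/|\x|$ near infinity, $\Gamma=\Pi\cap\{u=0\}$ is then a finite union of smooth closed curves. The coarea formula gives, for $f\ge0$,
\begin{equation}\label{coarea}
\int d\Pi\int_\Gamma f\,d\mathcal H^1=\int_{\R^3}\int_{\bxi\perp\n}f\,|\bxi\times\nabla u|\,d\mathcal H^1(\bxi)\,dx.
\end{equation}

On $\Gamma$, the vector $\m=\n$ is parallel to $\Pi$. Let $\theta$ be its angle and put
\[\m^\perp=\bxi\times\m,\qquad\eta=\m^\perp\cdot d\x,\qquad d\mu=|d\theta|+|\eta|/r.\]
The curve $\Gamma$ is tangent to $\bxi\times\nabla u=(\B\cdot\bxi)\m^\perp-(\m^\perp\cdot\nabla u)\m$. On this vector we have $|\eta|\le|\B|$ and $|d\theta|\le2|\B||\nabla\n|$. Hence \eqref{coarea}, together with $|\w|\le2$ and Hardy's inequality, yields
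\begin{equation}\label{mu}
\int d\Pi\int_\Gamma|\w|\,d\mu\le4\pi\int_{\R^3}|\w||\B|\Big(|\nabla\n|+\frac1r\Big)dx\le C\|\B\|D_\ba^{1/2}.
\end{equation}

{\it Step 2. A Gauss--Bonnet formula.} Let $t>0$ be the distance from $\ba$ to $\Pi$. On the space $\Pi\times\mathbb S^1$ of pairs $(\x,\m)$ we use the coordinates
\[s=(\x-\ba)\cdot\m,\qquad p=(\x-\ba)\cdot\m^\perp,\qquad\theta,\]
and we put $b=\sqrt{p^2+t^2}$. Then $r^2=s^2+b^2$ and $dp=\eta-s\,d\theta$. The area form of $\Pi$ is $dA=ds\wedge dp+r\,dr\wedge d\theta$. Define
\[\omega_\pm=t\Big(\frac{d\theta}r\pm\frac{1\mp s/r}{b^2}\,dp\Big)=\frac t{r\pm s}\Big(d\theta\pm\frac\eta r\Big).\]
The difference $\omega_+-\omega_-=2\,d\arctan(p/t)$ is exact. Since $\partial_s(s/r)=b^2/r^3$, we have $d\omega_\pm=-tr^{-3}dA$.

Let $\beta$ be a primitive of $tr^{-3}dA$ on $\Pi$. The form $d\theta-\omega_\pm-\beta$ is closed. It vanishes on the circle $\{s=p=0\}$, so it is exact. Let $U$ be the bounded one of the two sets $\{u>0\}$ and $\{u<0\}$ in $\Pi$. By Stokes' theorem,
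\[\int_UP_\ba\,dA=\frac1{2\pi}\int_{\partial U}d\theta-\frac1{2\pi}\int_{\partial U}\omega_\pm.\]
The first term on the right is an integer which does not depend on $\ba$. So there is an integer $N_0(\Pi)$, independent of $\ba$, such that
\begin{equation}\label{GB}
\Big|\int_\Pi\chi P_\ba\,dA-N_0\Big|\le\frac1{2\pi}\sum_{\Gamma'}\Big|\int_{\Gamma'}\omega_\pm\Big|.
\end{equation}
Here $\Gamma'$ runs over the components of $\Gamma$, and the sign may be chosen separately for each of them. On $\Gamma$ we have $s=r\cos\alpha$ and $t\le b=r\sin\alpha$, so that
\begin{equation}\label{omega}
|\omega_+|\le\tan(\alpha/2)\,d\mu,\qquad|\omega_-|\le\cot(\alpha/2)\,d\mu.
\end{equation}
Let $N=1$ if $N_0\ge1$, and $N=0$ otherwise. Since $0\le\int_\Pi\chi P_\ba\,dA\le1$, the integral $\int_\Pi|\chi-N|P_\ba\,dA$ is at most $1$ and at most the left side of \eqref{GB}.

{\it Step 3. Ordinary planes.} Call $\Pi$ \emph{exceptional} if, for some $R\ge\ell t/2$, an arc of $\Gamma\cap\{\alpha\ge\pi/2\}$ joins the spheres $\{r=R\}$ and $\{r=2R\}$. We claim that on every other plane
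\begin{equation}\label{ordinary}
\int_\Pi|\chi-N|P_\ba\,dA\le\ell\int_\Gamma|\w|\,d\mu.
\end{equation}
We may assume that the right side is less than $1$. Recall that $|\w|=2\sin(\alpha/2)$. If $\alpha>\pi/2$ on a whole component $\Gamma'$, then $|\omega_-|\le|\w|\,d\mu$ on $\Gamma'$.

On any other component we have $r\le\ell b$ wherever $\alpha\ge\pi/2$. Otherwise there is an arc in $\{\alpha\ge\pi/2,\ r\le\ell b\}$ which starts with $r_0=b_0$ and ends with $r_1=\ell b_1$. Along this arc,
\[|db|\le|dp|\le r\,d\mu\le\ell b\,|\w|\,d\mu.\]
So $|\log(b_0/b_1)|\le1$ and $r_0\le3b_1\le r_1/2$. As $r_1\ge\ell t$, the plane would be exceptional.

On such a component, therefore, $\tan(\alpha/2)\le2r/b\le2\ell$ where $\alpha\ge\pi/2$, and $\tan(\alpha/2)\le|\w|$ elsewhere. Thus $|\omega_+|\le2\ell|\w|\,d\mu$, and \eqref{ordinary} follows from \eqref{GB}.

{\it Step 4. Exceptional planes.} On an exceptional plane, each circle $\Pi\cap\{r=R'\}$ with $R\le R'\le2R$ contains a point where $|\w|^2\ge2$. Its length is at least $R'$, because $R\ge3t$. So the integral of $2|\w||\nabla\w|+|\w|^2/r$ over the circle is at least $2$. Integrating against $dR'/R'$, we obtain
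\[1\le\int_{\Pi\cap\{r\ge\ell t/2\}}\Big(\frac{2|\w||\nabla\w|}r+\frac{|\w|^2}{r^2}\Big)dA.\]
For fixed $\x$, the normals $\bxi$ with $|\s_\ba\cdot\bxi|\le2/\ell$ have measure $8\pi/\ell$. Hence the exceptional planes have measure at most $C\ell^{-1}(H_\ba D_\ba)^{1/2}$. Together with \eqref{mu} and \eqref{ordinary}, this proves the lemma.
\end{proof}

\subsection{Location of the defect}
\begin{lemma}\label{lem:center}
There is a universal $M\ge1$ with the following property. If $\n\in\A$ has center $\bm0$ and $H=H[\n]>0$, then for every $N$
\[H\le C\E,\qquad\text{where}\quad\E=\sup_{|\ba|\le6MH}\E_\ba.\]
\end{lemma}
\begin{proof}
We may assume $\E\le H$. Put $\rho=MH$ and $\Omega=\{|\x|<3\rho\}$. The number $M$ is large, and the constants below do not depend on it. Let $W_\ba$ be the set of planes on which $N\ne\chi_\ba$. By \eqref{lune}, the integral of $|\chi-\chi_\ba|P_\ba$ over $\R^3\times\Sp$ is $H_\ba/4$. Hence
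\begin{equation}\label{HW}
\big|\tfrac14H_\ba-|W_\ba|\big|\le\E_\ba.
\end{equation}
We shall find a point $\ba$ for which $|W_\ba|$ is small.

{\it Step 1. The lines of $\n$ almost meet.} The sum of $P_\ba$ over the six points $\ba$ on the coordinate axes with $|\ba|=6\rho$ is at least $c\rho^{-2}$ on $\Omega\times\Sp$. Therefore
\begin{equation}\label{L1}
\int_\Omega\int_{\Sp}|\chi-N|\,d\xi\,dx\le C\rho^2\E.
\end{equation}
Let $\x,\y\in\Omega$. The unit vectors $\bxi\perp\x-\y$ with $\chi(\x,\bxi)\ne\chi(\y,\bxi)$ form a set whose length is twice the angle between the projections of $\n(\x)$ and $\n(\y)$ to $(\x-\y)^\perp$. This length is at least $|(\x-\y)\cdot(\n(\x)\times\n(\y))|/|\x-\y|$. For such $\bxi$, the function $N$ takes the same value at $\x$ and $\y$, so $\chi\ne N$ at one of them. Integrating in polar coordinates around that point and using \eqref{L1}, we get
\begin{equation}\label{meet}
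\fint_\Omega\fint_\Omega\big|{\bm l}(\x)\cdot\n(\y)+\n(\x)\cdot{\bm l}(\y)\big|\,dx\,dy\le C\E,\qquad{\bm l}=\x\times\n.
\end{equation}
Indeed, the integrand here equals $|(\x-\y)\cdot(\n(\x)\times\n(\y))|$.

{\it Step 2. Choice of $\ba$.} From $H_{\bm0}=H$ we have $\fint_\Omega|\n-\s|\,dx\le M^{-1/2}$. So the matrix $Q=\fint_\Omega\n\otimes\n\,dx$ is close to $I/3$, and $Z=Q^{-1}\fint_\Omega\n\otimes{\bm l}\,dx$ satisfies $|Z|\le C\rho M^{-1/2}$. Multiply the expression inside \eqref{meet} by $Q^{-1}\n(\y)$ and average over $\y$. This gives
\[\fint_\Omega|{\bm l}+Z\n|\,dx\le C\E.\]
Since $\n\cdot{\bm l}=0$, it follows that $\fint_\Omega|\n\cdot Z^{\rm s}\n|\,dx\le C\E$, where $Z^{\rm s}$ is the symmetric part of $Z$. This average is at least $(c-CM^{-1/2})|Z^{\rm s}|$, by comparison with $\n=\s$. Hence $|Z^{\rm s}|\le C\E$. Write the skew part of $Z$ as ${\bm v}\mapsto-\ba\times{\bm v}$. Then
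\begin{equation}\label{aim}
\fint_\Omega|(\x-\ba)\times\n|\,dx\le C\E,\qquad|\ba|\le C\rho M^{-1/2}\le\rho.
\end{equation}
By \eqref{HW} we also have $|W_\ba|\le|W_{\bm0}|+2\pi|\ba|\le C\rho M^{-1/2}$.

{\it Step 3. Large angles.} For $g\in L^2(\Sp\times\R)$ let $g^*(\x)=\int_{\Sp}g(\bxi,\x\cdot\bxi)\,d\xi$ be the dual Radon transform. If $\hat g$ is the Fourier transform in $\tau$, then the Fourier transform of $g^*$ at $k\bxi$, $k>0$, is a constant multiple of $k^{-2}(\hat g(\bxi,k)+\hat g(-\bxi,-k))$. By Plancherel's theorem and Sobolev's inequality, $\|g^*\|_{L^6}\le C\|g\|_{L^2}$. In particular,
\[\big|\{(1_{W_\ba})^*\ge\tfrac25\}\big|\le C|W_\ba|^3.\]
Let $\alpha$ be the angle between $\n$ and $\s_\ba$, and let $Y=\{\alpha\ge\pi/4,\ r_\ba\ge\rho\}$. On $Y$, formula \eqref{lune} gives
\[\frac45\le2\pi r_\ba^2\int_{\Sp}|\chi-N|P_\ba\,d\xi+(1_{W_\ba})^*.\]
One of the two terms is at least $\frac25$, so
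\begin{equation}\label{Y}
I:=\int_Y\frac{dx}{r_\ba^2}\le C\E+\frac{C|W_\ba|^3}{\rho^2}\le C\E+CHM^{-1/2}.
\end{equation}

{\it Step 4. Evaluation of $|W_\ba|$.} Consider first the planes of $W_\ba$ at distance at least $\rho$ from $\ba$. On each of them, the disc $\{|\s_\ba\cdot\bxi|>1/\sqrt2\}$ has $P_\ba$-mass $1-1/\sqrt2$. At a point of this disc, either $\chi\ne N$, or $\chi\ne\chi_\ba$ and the point lies in $Y$. So these planes have measure at most $C\E+CI$.

Each remaining plane of $W_\ba$ meets the shell $\Omega'=\{\rho<r_\ba<2\rho\}\subset\Omega$ in a set of area $3\pi\rho^2$. By \eqref{lune}, these planes have measure at most
\[\frac1{3\pi\rho^2}\int_{\Omega'}\Big(\int_{\Sp}|\chi-N|\,d\xi+4\alpha\Big)dx.\]
On $\Omega'$ we have $\alpha\le2\rho^{-1}|(\x-\ba)\times\n|+\pi1_Y$. So this quantity is again at most $C\E+CI$, by \eqref{L1} and \eqref{aim}.

From \eqref{HW} and \eqref{Y} we conclude that
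\[H\le H_\ba\le4|W_\ba|+4\E\le C\E+CHM^{-1/2}.\]
It suffices to fix $M$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{UP}]
By Lemma \ref{lem:dense} we may suppose that $\n$ is regular and that $H=H[\n]>0$. Let $D=D[\n]\ge H/4$. By \eqref{shift}, $H_\ba\le CH$ and $D_\ba\le CD$ for all $\ba$ within distance $6MH$ of a center. Lemmas \ref{lem:plane} and \ref{lem:center}, the latter after a translation, give
\[H\le C_0\big(\ell\,\|\B\|+\ell^{-1}H^{1/2}\big)D^{1/2}\qquad(\ell\ge6)\]
with a universal $C_0\ge6$. Choose $\ell=2C_0(D/H)^{1/2}\ge6$. The second term is then $H/2$, and we obtain $H^{3/2}\le4C_0^2D\|\B\|$.
\end{proof}

\section{The case of small $\kappa$: test fields}\label{sec:sheet}
We insert into the hedgehog a thin sheet in which the field lines pass by the origin and converge to a point behind it. This saves splay. The sheet is joined to its surroundings by two walls which consist almost entirely of twist.

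\begin{prop}\label{prop:sheet}
There is $c_*\in(0,1)$ such that, if $K\ge1$ and $0<\kappa\le c_*K^{-2}$, then $F_{\kappa,K}[\n]<0$ for some $\n\in\A$.
\end{prop}
\begin{proof}
{\it Step 1. Planar data.} Write $\x=(\y,z)$ with $\y\in\R^2$. Let $(\rho,\varphi)$ be polar coordinates of $\y$, and $\e=\y/\rho$. Let $(s,\vartheta)$ be polar coordinates about ${\bm p}=(-1,0)$.

Fix a smooth $g\ge0$ supported in $[\frac\pi6,\frac\pi3]$ with $\int g\,d\vartheta=1$. Fix a smooth $A\ge0$ which vanishes near $0$, equals $s$ for large $s$, and satisfies $\int_0^\infty(A'^2-1)\,ds\le\frac14$. The last condition is achieved by replacing $A(s)$ with $tA(s/t)$ for small $t$. Put
\[h=A(s)^2g(\vartheta)/s,\qquad\psi=\zeta_1(s)\zeta_2(\vartheta)(\vartheta-\varphi).\]
Here the cut-off $\zeta_1\zeta_2$ equals $1$ near $\operatorname{supp}h$, is independent of $s$ for large $s$, and is supported in a set $V=\{s\ge s_0,\ \frac\pi{12}\le\vartheta\le\frac\pi2\}$ with $s_0>0$. On $V$ we have $\rho\ge c$, and we take $\varphi\in(0,\pi)$.

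For $0\le\tau\le1$ let $\m_\tau$ be $\e$ rotated by the angle $\tau\psi$. Near $\operatorname{supp}h$ we have $\m_1=\nabla s$, so that $(\m_1\cdot\nabla)\m_1=\bm0$ there. Write $f=O_*(\rho^j)$ if $|f|+\rho|\nabla f|\le C\rho^j$ on $V$. For large $s$ we have $(\y-{\bm p})\cdot\nabla h=h$. Hence, for $\m=\m_\tau$ and uniformly in $\tau$,
\[h=O_*(\rho),\qquad\m-\e=O_*(\rho^{-1}),\qquad\m\cdot\nabla h-h/\rho=O_*(\rho^{-1}).\]
It follows that
\begin{equation}\label{planar}
\rho\,|(\m\cdot\nabla)\m|+|\dv(\rho\m)-2|+|\dv(h\m)-2h/\rho|\le C/\rho.
\end{equation}

The gain of splay is expressed by
\[G=\int_{h>0}h\bigg(\Big(\frac{\dv(h\m_1)}h-\frac2\rho\Big)^2-\frac{2|\m_1-\e|^2}{\rho^2}\bigg)dy.\]
The integrand equals $(\dv(h\m_1))^2/h-\dv(4h\m_1/\rho)$, and its first term is at most $4A'^2g/s$. On the circle $s=R$ we have $R^2/\rho=R+\cos\vartheta+O(1/R)$. Integrating over $\{s<R\}$ and letting $R\to\infty$, we obtain
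\begin{equation}\label{G}
G\le4\int g(\vartheta)\Big(\int_0^\infty(A'^2-1)\,ds-\cos\vartheta\Big)d\vartheta\le-1.
\end{equation}

{\it Step 2. Definition of $\n$.} For a small universal $c_1>0$, set
\[\lambda=K^{-1/2},\qquad\epsilon=c_1\lambda,\qquad\delta=c_1\epsilon/K.\]
Let $\beta(\zeta)$ be the odd piecewise linear function with values $0,1,1,0$ at $\zeta=0,\delta,2\delta,2\delta+\lambda$, and $0$ beyond. Let $\tau(\zeta)$ be the even piecewise linear function with values $1,1,0$ at $\zeta=0,\delta,2\delta$, and $0$ beyond. We use coordinates $(\y,\zeta)$ given by
\[z=\rho\zeta+\epsilon\beta(\zeta)h(\y).\]
Their Jacobian is $J=\rho+\epsilon\beta'h\ge\rho/2$. With $\m=\m_{\tau(\zeta)}$ and $\partial=\m\cdot\nabla_\y$ (at fixed $\zeta$), define
\[q=\partial z,\qquad{\bm v}=(\m,q),\qquad\n={\bm v}/|{\bm v}|.\]
Outside $U=\{\y\in V,\ |\zeta|\le2\delta+\lambda\}$ we have ${\bm v}=\x/\rho$, that is, $\n=\s$. On $U$,
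\begin{equation}\label{q}
q-z/\rho=\zeta(\m\cdot\e-1)+\epsilon\beta\,(\partial h-h/\rho)=\epsilon\,O_*(\rho^{-1}).
\end{equation}
We have $\partial(z/\rho)=(q-\m\cdot\e\,z/\rho)/\rho$, and $|z|\le C\epsilon\rho$ wherever $\m\ne\e$. Therefore $|\partial q|\le C\epsilon\rho^{-2}$.

The field ${\bm v}$ is tangent to the surfaces $\zeta=\mathrm{const}$. Thus ${\bm v}\cdot\nabla=\partial$ and $\dv{\bm v}=J^{-1}\dv_\y(J\m)$. Put $X=\dv{\bm v}-2/\rho$. Since $|{\bm v}|^2=1+q^2$ and $r^2/\rho^2=1+z^2/\rho^2$, we get from \eqref{q}
\begin{equation}\label{SB}
|S-2/r|\le|X|+C\epsilon\rho^{-2},\qquad|\B|\le|\partial\m|+C\epsilon\rho^{-2}.
\end{equation}

{\it Step 3. Twist.} The difference ${\bm u}={\bm v}-\x/\rho$ is $O_*(\rho^{-1})$ as a function of $\y$. Moreover $|\partial_\zeta{\bm u}|\le C/(\delta\rho)$ for $|\zeta|\le2\delta$, and $|\partial_\zeta{\bm u}|\le C/\rho$ elsewhere. Since $|\nabla_\y z|\le C$ on $U$,
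\[|\nabla(\n-\s)|\le C\big(\rho^{-2}+|\partial_\zeta{\bm u}|/J\big).\]
Now $dx=J\,dy\,d\zeta$ and $\int_V\rho^{-3}dy\le C$, so that $\int_U\rho^{-4}dx\le C\lambda$. It follows that $\n\in\A$ and $\|T\|^2\le D_{\bm0}\le C/\delta$.

{\it Step 4. Bend and splay.} We have $\partial\m=\bm0$ for $|\zeta|>2\delta$, and also for $|\zeta|<\delta$ on $\operatorname{supp}h$. So $J=\rho$ wherever $\partial\m\ne\bm0$, and \eqref{planar} and \eqref{SB} give
\[\|\B\|^2\le C\delta+C\epsilon^2\lambda.\]

By \eqref{planar}, $|X|\le C\rho^{-2}$ in the walls $\delta<|\zeta|<2\delta$, and $|X|\le C\epsilon\lambda^{-1}\rho^{-2}$ for $|\zeta|>2\delta$. These two regions contribute at most $C\delta+C\epsilon^2/\lambda$ to $\int(S-2/r)^2dx$.

In the sheet $U_0=U\cap\{|\zeta|<\delta\}$ we have $\m=\m_1$ and $J=\rho+\epsilon h/\delta$. By the Cauchy--Schwarz inequality,
\[JX^2\le\frac{(\dv(\rho\m_1)-2)^2}\rho+\frac\epsilon\delta\,\frac{(\dv(h\m_1)-2h/\rho)^2}h,\]
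where the last term is omitted if $h=0$. In particular $\int_{U_0}X^2dx\le C\epsilon$. We also have $\int_{U_0}\rho^{-4}dx\le C\epsilon$. On $U_0$, formula \eqref{q} and $|z|\le C\epsilon\rho$ give $\n-\s=(\m_1-\e,0)+O(\epsilon/\rho)$, and hence
\[r^{-2}|\n-\s|^2\ge\rho^{-2}|\m_1-\e|^2-C\epsilon\rho^{-4}.\]
Combining these bounds with \eqref{SB}, we find
\[\int_{U_0}\Big(\big(S-\tfrac2r\big)^2-\frac{2|\n-\s|^2}{r^2}\Big)dx\le2\epsilon G+C\delta+C\epsilon^2.\]

Altogether, by \eqref{G},
\[F_{\kappa,K}[\n]\le-2\epsilon+C\big(K\delta+\epsilon^2/\lambda+K\epsilon^2\lambda+\kappa/\delta\big).\]
Each of the first three terms in the bracket equals $c_1\epsilon$. The fourth is at most $c_1\epsilon$ if $\kappa\le c_1^4K^{-2}$. So $F_{\kappa,K}[\n]<0$ when $c_1$ is small, and we take $c_*=c_1^4$.
\end{proof}

\section{Conclusion}\label{sec:concl}
We now pass from the product in Theorem \ref{UP} to a sum. Let $0<\kappa\le1$ and $\n\in\A$. By Young's inequality,
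\[2H[\n]\le CD[\n]^{2/3}\|\B\|^{2/3}\le\frac\kappa2D[\n]+C\kappa^{-2}\|\B\|^2.\]
Taking for $\ba$ a center in \eqref{F2} and in Lemma \ref{lem:id}, we also have
\[F_{\kappa,K}[\n]\ge\kappa D[\n]+(K-\kappa)\|\B\|^2-2H[\n].\]
Hence there is a universal $C_1$ such that
\begin{equation}\label{coercive}
F_{\kappa,K}[\n]\ge\frac\kappa2D[\n]\qquad\text{whenever }K\ge C_1\kappa^{-2}.
\end{equation}
So $\Lambda$ is finite. It is convex and nonincreasing, because $F_{\kappa,K}[\n]$ is affine and nondecreasing in $(\kappa,K)$. It vanishes on $[1,\infty)$ by \eqref{F2}.

The first statement of Theorem \ref{main}(i) is Lemma \ref{lem:dense}. Let $K>\Lambda(\kappa)$. As $F_{\kappa,K}$ increases with $\kappa$, we may suppose $\kappa\le1$. Then $F_{\kappa,K}$ is a convex combination of $F_{\kappa,\Lambda(\kappa)}\ge0$ and of $F_{\kappa,K'}$ with $K'=\max\{K,C_1\kappa^{-2}\}$, and the latter has positive weight. By \eqref{coercive}, $F_{\kappa,K}\ge c(\kappa,K)D$. Any minimizer of \eqref{E}, extended by $\s$, is therefore a hedgehog, and so it equals $\s$.

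For the upper bound in (ii), we use \eqref{coercive} if $\kappa\le\frac12$. If $\frac12\le\kappa<1$, convexity gives $\Lambda(\kappa)\le2(1-\kappa)\Lambda(\frac12)$. For the lower bound, Proposition \ref{prop:sheet} gives $\Lambda(\kappa)\ge(c_*/\kappa)^{1/2}$ if $\kappa\le c_*$, and \eqref{low8} covers the rest. Part (iii) is Proposition \ref{prop:att}. This proves Theorem \ref{main}.

Finally, we record the product form of the result in the ball. For every admissible $\n$ in \eqref{E} and every $\kappa>0$, we have shown that
\[16\pi-\int_{\mathbb B}S^2dx\le\kappa\int_{\mathbb B}T^2dx+C_1\kappa^{-2}\int_{\mathbb B}|\B|^2dx.\]
Optimizing in $\kappa$ gives
\[\Big(\int_{\mathbb B}(\n\cdot\curl\n)^2dx\Big)^2\int_{\mathbb B}|\n\times\curl\n|^2dx\ge c\Big(16\pi-\int_{\mathbb B}(\dv\n)^2dx\Big)_+^3.\]
Thus a field with less splay than the hedgehog must carry both twist and bend.

\end{document}
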